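\documentclass[preprint,11pt,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}
\begin{frontmatter}
\title{A short proof of the central limit theorem for the Euler integral of a Gaussian random field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Naitzat and Adler used Wiener chaos expansions to obtain a central limit theorem for the Euler integral of a tame Gaussian field over a growing cube in $\R^n$. We give a short proof based on Gaussian integration by parts and the ergodic theorem. It includes the boundary of the cube and the positivity of the limiting variance. We obtain the theorem exactly as stated for $n\le23$, and in every dimension under a mild extra condition, which all isotropic tame fields satisfy. Some extra condition is necessary: we show that the theorem as stated is false for every $n\ge24$.
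\end{abstract}
\begin{keyword}
Random field \sep Euler integral \sep Gaussian interpolation \sep central limit theorem
\MSC[2020] 60G60 \sep 60F05 \sep 60G15 \sep 53C65
\end{keyword}
\end{frontmatter}

\section{Introduction}

The Euler characteristic $\chi$ assigns an integer to every sufficiently regular compact set, and it satisfies $\chi(A\cup B)+\chi(A\cap B)=\chi(A)+\chi(B)$. It can therefore serve as a finitely additive measure. We study the fluctuations of the resulting integral when the integrand is a Gaussian random field.

\subsection{Euler integration}

The theory for real valued integrands is due to \citet{BG10}. We use it in the form adopted by \citet{BB}.

\begin{definition}
Let $f$ be continuous on a compact set $M$. Suppose that its sublevel and superlevel sets have finite Euler characteristics and change homotopy type finitely often. The upper Euler integral of $f$ is
\[
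\Psi_M[f]=\int_M f\,\lceil d\chi\rceil=\int_0^\infty\big[\chi(M)-\chi(f\le u)-\chi(f\le-u)\big]\,du .
\]
\end{definition}

\subsection{A motivating application}

Suppose that each point of a region reports how many targets it can detect. If the detection zones of the targets share a nonzero Euler characteristic, then the Euler integral of the reports determines the number of targets \citep{BG09}. With noisy reports in mind, \citet{BB} computed the mean Euler integral of a Gaussian field. Confidence intervals call for a limit law as well.

\subsection{A CLT for the Euler integral}

The main theorem of \citet{NA} asserts that every tame Gaussian field $X$ on $\R^n$ (Definition \ref{def:tame}) satisfies the central limit theorem (CLT)
\begin{equation}\label{clt}
\frac{\Psi_{[0,m]^n}[X]-\E\Psi_{[0,m]^n}[X]}{m^{n/2}}\ \xrightarrow{\ \mathcal D\ }\ \mathcal N(0,\sigma_\Psi^2),\qquad \sigma_\Psi^2>0,
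\end{equation}
as $m\to\infty$. Their proof expands a sum over interior critical points in multiple Wiener integrals. It estimates the contractions of the kernels, controls the tail by Arcones' inequality, and applies a consequence of the fourth moment theorem.

We differentiate instead. The derivative of $\Psi_M$ is the signed counting measure of the critical points, and the Ornstein--Uhlenbeck semigroup turns this measure into one with an explicit density. Gaussian integration by parts then reduces the CLT to a law of large numbers for such densities, which the ergodic theorem supplies. One two-point Gaussian estimate controls the errors. None of the tools listed above is needed, nor is any moment assumption on the number of critical points.

The statement itself needs a correction. \citet{NA} leave it to the reader to discard the boundary of the cube, and in high dimensions this cannot be done. We prove \eqref{clt} for all tame fields when $n\le23$. When $n\ge24$ we prove it under an additional condition on the covariance, and we construct a tame field for which it fails. Thus the original statement is proved in exactly those dimensions in which it is true.

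\subsection{Outline of the paper}

Section \ref{sec:prelim} contains the preliminaries and Section \ref{sec:clt} proves asymptotic normality. Section \ref{sec:var} shows that the limiting variance is positive and equals the constant of \citet{NA}. Wick polynomials appear only there. Section \ref{sec:counter} gives the counterexample, on which nothing else depends.

\subsection{Acknowledgements}

1. The chaos method of \citet{NA} follows \citet{KL} and \citet{EL}. A general version is given by \citet{Gass}, whose spectral approach to positivity is close to Section \ref{sec:var}. The work nearest to our method is that of \citet{BMR}, \citet{BMM} and \citet{McA}, who use Gaussian interpolation to express covariances of topological functionals through critical points. In particular, McAuley proves a CLT without chaos expansions for the Euler characteristic of an excursion set. He uses quasi-association, and assumes that the field is $C^4$ and that the local suprema of the covariance are integrable.

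2. Reducing a CLT to the convergence of the variable $\Gamma$ in Section \ref{sec:proof} is the Malliavin--Stein method \citep{Cha,NP}, here in Tikhomirov's characteristic function form. It is used qualitatively by \citet{ADP}, who deduce that convergence from the Breuer--Major theorem. The map $V_f$ below is the normal map of \citet{Rob}. The proof of Lemma \ref{lem:rice} adapts the classical proof that the degree integral is homotopy invariant.

\section{Gaussian random fields and Gaussian interpolation}\label{sec:prelim}

Throughout, $X$ is a centred, stationary, unit variance Gaussian field on $\R^n$ with covariance $\rho$, and $M=[0,m]^n$ with $m\ge1$. Constants $c,C>0$ do not depend on $m$ unless we say otherwise.

\subsection{Tame Gaussian fields}

\begin{definition}[\citealp{NA}]\label{def:tame}
The field $X$ is tame if the following hold.
\begin{enumerate}[(i)]
\item The vector $(X,\nabla X,\nabla^2X)(0)$ is non-degenerate.
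\item $\rho$ is four times differentiable and, for some $\alpha>0$ and small $s$, its fourth derivatives satisfy $|\rho^{(4)}(s)-\rho^{(4)}(0)|\le C\,|\log|s||^{-1-\alpha}$.
\item $\psi=\max_{|\beta|\le4}|\partial^\beta\rho|$ is integrable and vanishes at infinity.
\item For each $v$, the number of solutions of $\nabla X=v$ in a cube has a finite third moment.
\end{enumerate}
\end{definition}

Condition (ii) makes $X$ almost surely $C^2$. For a coordinate subspace $T\subset\R^n$ let $I_T(m)$ be the integral of $|\rho|$ over $T\cap[-m,m]^n$, with respect to Lebesgue measure on $T$. In place of (iii) and (iv) we use
\begin{equation}\label{D}\tag{D}
\rho\in L^1(\R^n),\qquad I_T(m)=o(m^{n-\dim T})\quad\text{whenever }\dim T<n .
\end{equation}

\begin{proposition}\label{prop:D}
A tame field satisfies \eqref{D} if it is isotropic, or if $n\le23$.
\end{proposition}

\begin{proof}
In the isotropic case, polar coordinates show that $\rho$ is integrable on every $T$. In general let $k=\dim T$ and $j=n-k\ge1$. Fix a smooth $\zeta$ equal to $1$ near $0$ and to $0$ near $1$. For $x\in T$ and a unit vector $e\perp T$ we have $\rho(x)=\frac16\int_0^1r^3\partial_r^4[\zeta(r)\rho(x+re)]\,dr$. Averaging over $e$ gives
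\[
|\rho(x)|\le C\int_{y\in T^\perp,\ |y|\le1}|y|^{4-j}\psi(x+y)\,dy .
\]
Hence $I_T$ is bounded if $j\le4$. If $j>4$, use the boundedness of $\psi$ for $|y|<\delta=m^{-k/j}$ and its integrability for $|y|\ge\delta$. This gives
\[
I_T(m)\le C(m^k\delta^4+\delta^{4-j})\le Cm^{k(j-4)/j}.
\]
For $n\le23$ we have $j^2-k(j-4)\ge2j^2-27j+92>0$, since the discriminant is $-7$. So the exponent is less than $j$.
\end{proof}

\subsection{Correlation structure}

From now on we assume (i), (ii) and $\rho\in L^1$. Then $\rho(s)=\int e^{i\lambda\cdot s}S(\lambda)\,d\lambda$ with $S\ge0$ continuous and even. Since $\rho$ is even, $\nabla X(s)$ is independent of $(X(s),\nabla^2X(s))$. We write $p_\varepsilon$ for the density of $\varepsilon\nabla X(0)$.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}[(a)]
\item Every non-empty minor of $\nabla^2X(s)$ has mean zero.
\item The vectors $\nabla X(s)+\nabla X(0)$ and $\nabla X(s)-\nabla X(0)$ are independent. Their covariance matrices are at least $cI$ and $c(1\wedge|s|)^2I$ respectively.
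\item If $(A,B_1,\dots,B_N)$ is centred Gaussian and the vector $A$ has density $p_A$, then for all $y$
\[
p_A(y)\,\E\big[\,|B_1\cdots B_N|\ \big|\ A=y\big]\le C_N\,p_A(0)\prod_i\|B_i\|_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Expand the minor and apply Wick's formula. The moment $\E[\partial_{ij}X\,\partial_{kl}X]=\partial_{ijkl}\rho(0)$ is symmetric in all four indices. So exchanging the columns of two paired rows only changes the sign of a term, and the terms cancel.

(b) Independence follows from the symmetry of the matrix $\nabla^2\rho(s)$. In a unit direction $x$ the two variances are $2\int(x\cdot\lambda)^2(1\pm\cos\lambda\cdot s)S(\lambda)\,d\lambda$. They are continuous, positive for $s\ne0$, and have a positive limit as $|s|\to\infty$. As $s\to0$ the first stays positive and the second is $\int(x\cdot\lambda)^2(s\cdot\lambda)^2S(\lambda)\,d\lambda+o(|s|^2)$. The bounds follow by compactness.

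(c) Write $p_A(y)=p_A(0)e^{-r^2/2}$. Given $A=y$, the variable $B_i$ has standard deviation at most $\|B_i\|_2$ and mean at most $r\|B_i\|_2$ in modulus. Apply H\"older's inequality.
\end{proof}

\subsection{Gaussian interpolation}

For signed measures on $M$ define the positive semi-definite form
\[
\langle\mu,\mu'\rangle=\iint\rho(s-s')\,\mu(ds)\,\mu'(ds'),\qquad\|\mu\|^2=\langle\mu,\mu\rangle .
\]
For a function $B$ on $C^2(M)$ and $0\le t\le1$ put $P_tB(f)=\E B(tf+\sqrt{1-t^2}\,X)$. These Ornstein--Uhlenbeck operators are symmetric with respect to the law of $X$. Suppose that $A$ and $B$ are $C^1$ functions on $C^2(M)$, and that their derivatives $A'(f)$ and $B'(f)$ are measures whose total variations grow at most polynomially in $f$. Gaussian integration by parts \citep[Sections 2.8 and 2.9]{NP} states that
\begin{equation}\label{cov}
\Cov(A(X),B(X))=\int_0^1\E\big\langle A'(X),P_tB'(X)\big\rangle\,dt .
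\end{equation}

\subsection{Morse theory and a smoothed Euler integral}

Let $J$ run over the relatively open faces of $M$, including the vertices and the interior. Write $N_J$ for the outward normal cone of $J$, and $\nabla_J$, $\nabla_J^2$ for derivatives along $J$. A function $f\in C^2(M)$ is Morse if, at each zero of $\nabla_Jf$ in each $J$, the matrix $\nabla^2_Jf$ is invertible and no partial derivative normal to $J$ vanishes. By (i) and (ii), $X$ is almost surely Morse \citep[Corollary 11.3.2]{AT}.

One map handles all the faces at once. Let $\pi:\R^n\to M$ be the nearest point projection, and set
\[
V_f(z)=\nabla f(\pi z)+z-\pi z .
\]
This map is continuous. On the cell $J+N_J$, where $z=s+y$, it is $C^1$, equals $\nabla f(s)+y$, and has Jacobian $\det DV_f=\det\nabla_J^2f(s)$. Its zeros correspond to those critical points on faces at which $\nabla f$ points into $M$. For Morse $f$ and non-critical $u$, Morse's theorem \citep[Corollary 9.3.5, applied to $-f$]{AT} says that $\chi(f\le u)$ is the sum of $\operatorname{sign}\det DV_f(z)$ over the zeros with $f(\pi z)\le u$. Integration in $u$ gives the known formula \citep{BG10,BB}
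\begin{equation}\label{morse}
\Psi_M[f]=\sum_{V_f(z)=0}\operatorname{sign}(\det DV_f(z))\,f(\pi z).
\end{equation}

For $\varepsilon>0$ and any $f\in C^2(M)$ define
\[
L_\varepsilon(f)=\int_{\R^n}\big(f(\pi z)-V_f(z)\cdot\pi z\big)\,p_\varepsilon(V_f(z))\det DV_f(z)\,dz .
\]
Let $\nu_f^\varepsilon$ be the image under $\pi$ of the signed measure $p_\varepsilon(V_f)\det DV_f\,dz$. Its density on $J$ is
\begin{equation}\label{dens}
\det\nabla_J^2f(s)\int_{N_J}p_\varepsilon(\nabla f(s)+y)\,dy ,
\end{equation}
which in the interior means $\det\nabla^2f\;p_\varepsilon(\nabla f)$. An empty determinant equals $1$.

\begin{lemma}\label{lem:rice}
\begin{enumerate}[(a)]
\item If $f$ is Morse and $f_\varepsilon\to f$ in $C^2(M)$ as $\varepsilon\to0$, then $L_\varepsilon(f_\varepsilon)\to\Psi_M[f]$.
\item $L_\varepsilon$ is $C^1$, with $L_\varepsilon'(f)=\nu^\varepsilon_f$. That is, $L_\varepsilon(f+h)-L_\varepsilon(f)=\int_0^1\!\int h\,d\nu^\varepsilon_{f+th}\,dt$.
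\item For $b\ge0$, $\ \E\,\nu^\varepsilon_{f+bX}=\nu_f^{\sqrt{\varepsilon^2+b^2}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The zeros of $V_f$ are finite in number, non-degenerate, and interior to cells. Near each of them, substitute $v=V_{f_\varepsilon}(z)$ to obtain in the limit the corresponding term of \eqref{morse}. Elsewhere $|V_{f_\varepsilon}(z)|\ge c_f(1+|z|)$ for small $\varepsilon$, so the rest of the integral tends to zero.

(b) On $[0,1]\times\R^n$ put $V=V_{f+th}(z)$ and $\Phi=(f+th)(\pi z)-V\cdot\pi z$. Since $(z-\pi z)\cdot d\pi=0$ on each cell,
\[
d\Phi=h(\pi z)\,dt-\pi z\cdot dV .
\]
The form $\omega=p_\varepsilon(V)\,dV_1\wedge\dots\wedge dV_n$ is closed, and $dV_i\wedge\omega=0$. Therefore $d(\Phi\omega)=h(\pi z)\,dt\wedge\omega$. Apply Stokes' theorem to the $C^1$ map $(\Phi,V)$ on the product of $[0,1]$ with each cell. Common walls cancel because $\Phi$ and $V$ are continuous. Infinity contributes nothing because $V-z$ is bounded. What remains is the stated identity. By \eqref{dens}, $\nu_f^\varepsilon$ is continuous in $f$, and its total variation grows polynomially.

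(c) The two factors in \eqref{dens}, evaluated at $f+bX$, are independent. The first has mean $\det\nabla_J^2f$ by Lemma \ref{lem:gauss}(a). Averaging the second convolves $p_\varepsilon$ with $p_b$.
\end{proof}

\section{A CLT for the Euler integral}\label{sec:clt}

\begin{theorem}\label{thm:main}
Let $X$ satisfy (i), (ii) and \eqref{D}. Then $m^{-n}\Var\Psi_M[X]$ converges to a limit $\sigma_\Psi^2\in(0,\infty)$, and \eqref{clt} holds. If (iii) holds too, then $\sigma^2_\Psi$ is the constant of \citet{NA}.
\end{theorem}

By Proposition \ref{prop:D}, this covers all tame fields with $n\le23$ and all isotropic tame fields. It also covers all tame fields with $\rho(s)=O(|s|^{-n})$, for which every $I_T$ is bounded.

For $0\le a<1$ write $\theta=\sqrt{1-a^2}$ and
\[
U_a=L_\theta(aX),\qquad\mu_a=\nu^\theta_{aX},\qquad\kappa_m(t)=\E\|\mu_{\sqrt t}\|^2\ge0 .
\]
We regard $U_a$ and $\mu_a$ as functions of $X$. The three parts of Lemma \ref{lem:rice} give
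\begin{equation}\label{three}
U_a\to\Psi_M[X]\ \text{ a.s.\ as }a\uparrow1,\qquad U_a'=a\mu_a,\qquad P_t\mu_a=\mu_{ta}.
\end{equation}
In the interior of $M$, the density of $\mu_a$ is the stationary, square integrable field
\[
w_a(s)=a^n\det\nabla^2X(s)\;p_\theta(a\nabla X(s)).
\]

\subsection{Three supporting lemmas}

\begin{lemma}\label{lem:two}
Let $\mu_a^J$ be the restriction of $\mu_a$ to a $k$-dimensional face $J$, parallel to the coordinate subspace $T$. Then, with $C$ independent of $a$,
\[
\E\|\mu_a^J\|^2\le Cm^k\big(\log(2/\theta)+I_T(m)\big).
\]
Consequently $\kappa_m(t)\le Cm^n\log\frac2{1-t}$.
\end{lemma}

\begin{proof}
A vertex carries mass at most $1$, so let $k\ge1$. Enlarging $N_J$ to $T^\perp$ in \eqref{dens} bounds the modulus of the density of $\mu_a^J$ by
\[
D(s)=|\det\nabla_J^2X(s)|\;p^J_\theta(a\nabla_JX(s)),
\]
where $p_\theta^J$ is the density of $\theta\nabla_JX(0)$. Take copies $\xi,\xi'$ of $\nabla_JX(0)$, independent of each other and of $X$, and put $A=(a\nabla_JX(0)+\theta\xi,\ a\nabla_JX(s)+\theta\xi')$. By Lemma \ref{lem:gauss}(c),
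\[
\E[D(0)D(s)]=p_A(0)\,\E\big[\,|\det\nabla^2_JX(0)\det\nabla_J^2X(s)|\ \big|\ A=0\big]\le Cp_A(0).
\]
By Lemma \ref{lem:gauss}(b), the sum and the difference of the two halves of $A$ are independent, with covariances at least $cI$ and $c(\theta+1\wedge|s|)^2I$. Hence $p_A(0)\le C(\theta+1\wedge|s|)^{-k}$, and
\[
\E\|\mu_a^J\|^2\le Cm^k\int_{T\cap[-m,m]^n}\frac{|\rho(s)|\,ds}{(\theta+1\wedge|s|)^k}.
\]
The region $|s|\le1$ contributes at most $C\log(2/\theta)$ to the integral, and the rest at most $I_T(m)$. The last claim follows from \eqref{D} on summing over the faces.
\end{proof}

\begin{lemma}\label{lem:approx}
We have $\E\langle\mu_a,\mu_b\rangle=\kappa_m(ab)$ and $\Cov(U_a,U_b)=\int_0^{ab}\kappa_m$. Moreover $\Psi_M[X]\in L^2$, and
\[
\Var\Psi_M[X]=\int_0^1\kappa_m,\qquad\Var(\Psi_M[X]-U_a)\le\int_{a^2}^1\kappa_m .
\]
\end{lemma}

\begin{proof}
Let $a<b$ and $t=\sqrt{a/b}$. Then $\mu_a=P_t\mu_{\sqrt{ab}}$ and $P_t\mu_b=\mu_{\sqrt{ab}}$, so the symmetry of $P_t$ gives the first identity. The second follows from \eqref{cov} and \eqref{three}. It implies
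\[
\Var(U_b-U_a)=\int_{ab}^{b^2}\kappa_m-\int_{a^2}^{ab}\kappa_m\le\int_{a^2}^1\kappa_m .
\]
Since $\kappa_m$ is integrable, $U_b-\E U_b$ converges in $L^2$ as $b\uparrow1$. Since $U_b\to\Psi_M[X]$ almost surely, the constants $\E U_b$ converge too, and so $U_b\to\Psi_M[X]$ in $L^2$.
\end{proof}

\begin{lemma}\label{lem:lln}
For fixed $a,b<1$, as $m\to\infty$,
\[
m^{-n}\langle\mu_a,\mu_b\rangle\ \xrightarrow{\ L^1\ }\ \int_{\R^n}\rho(x)\,\E[w_a(x)w_b(0)]\,dx=:\gamma(ab).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:two}, \eqref{D} and the Cauchy--Schwarz inequality, the terms that involve a boundary face tend to zero in $L^1$. The remaining term is
\[
\int_{\R^n}\rho(x)\bigg[m^{-n}\int_{M\cap(M-x)}w_a(s+x)w_b(s)\,ds\bigg]dx .
\]
A stationary Gaussian field with a spectral density is ergodic \citep[Section 6.5]{Adler}. By the mean ergodic theorem, the bracket converges in $L^1$ to $\E[w_a(x)w_b(0)]$ for each $x$. Its $L^1$ norm is at most $\|w_a(0)\|_2\|w_b(0)\|_2$, so dominated convergence applies. Taking expectations shows that the limit is $\lim m^{-n}\kappa_m(ab)$, which depends only on $ab$.
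\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The three lemmas and dominated convergence give
\[
m^{-n}\Var\Psi_M[X]\to\sigma_\Psi^2:=\int_0^1\gamma(t)\,dt<\infty .
\]
Fix $a<1$. Put $F=m^{-n/2}(U_a-\E U_a)$ and $\varphi(x)=\E e^{ixF}$. Applying \eqref{cov} to $e^{ixF}$ and $F$, and using \eqref{three}, we obtain
\[
\varphi'(x)=-x\,\E[e^{ixF}\Gamma],\qquad\Gamma=a^2\int_0^1m^{-n}\langle\mu_a,\mu_{at}\rangle\,dt .
\]
By Lemma \ref{lem:two} the integrand is bounded in $L^1$, uniformly in $t$ and $m$. So Lemma \ref{lem:lln} shows that $\Gamma\to\sigma_a^2:=\int_0^{a^2}\gamma$ in $L^1$. Integrating the derivative of $e^{\sigma_a^2x^2/2}\varphi(x)$ now gives
\[
\big|\varphi(x)-e^{-\sigma_a^2x^2/2}\big|\le\tfrac12x^2\,\E|\Gamma-\sigma_a^2|\to0 .
\]
Thus $F$ converges in law to $\mathcal N(0,\sigma_a^2)$. By Lemmas \ref{lem:two} and \ref{lem:approx}, the mean square distance from $F$ to the left side of \eqref{clt} is at most $C\int_{a^2}^1\log\frac2{1-t}\,dt$, for every $m$. Letting $a\uparrow1$ proves the convergence in \eqref{clt}. The two remaining assertions about $\sigma_\Psi^2$ are proved in the next section.\qed

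\section{The limiting variance}\label{sec:var}

We use two standard facts about Wick polynomials \citep[see][]{Jan}. Let $B$ be a square integrable function of $(X,\nabla X,\nabla^2X)(s)$. First, its component in the $q$th chaos is $\wick{B_q}$, the Wick ordering of the degree $q$ Taylor term $B_q$ of $h\mapsto\E B(X+h)$. Second,
\begin{equation}\label{wick}
\E\big[\wick{B_q}(s)\ \wick{B_q}(0)\big]=q!\int|\widehat B_q(\lambda_1,\dots,\lambda_q)|^2\,e^{is\cdot(\lambda_1+\dots+\lambda_q)}\prod_jS(\lambda_j)\,d\lambda_j .
\end{equation}
Here the polynomial $\widehat B_q$ is the symmetric $q$-linear form of $B_q$, evaluated on the functions $e^{i\lambda_j\cdot s}$ at $s=0$. It vanishes identically only if $B_q$ does.

\subsection{Positivity}

Let $W(h)=p_1(\nabla h)\det\nabla^2h$. Its Taylor terms $W_q$ are nonzero exactly for $q=n,n+2,n+4,\dots$. By Lemma \ref{lem:rice}(c), the mean of $w_a$ evaluated at $X+h$ is $W(ah)$. Hence $w_a=\sum_qa^q\,\wick{W_q}$ in $L^2$. Substituting this in the definition of $\gamma$ gives $\gamma(t)=\sum_qc_qt^q$, and so
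\begin{equation}\label{sigma}
\sigma_\Psi^2=\sum_q\frac{c_q}{q+1},\qquad c_q=(2\pi)^nq!\int|\widehat W_q|^2\,S(\lambda_1+\dots+\lambda_q)\prod_jS(\lambda_j)\,d\lambda_j .
\end{equation}
Choose $\lambda_*$ with $S(\lambda_*)>0$, and a large $q\equiv n\pmod2$. If $q$ is odd, let the $\lambda_j$ be $\lambda_*,-\lambda_*,\dots,\lambda_*$. If $q$ is even, let half of them be $(1+2/q)\lambda_*$ and half be $-\lambda_*$. In both cases their sum is $\lambda_*$, so the weight in \eqref{sigma} is positive on an open set. As $\widehat W_q$ is a nonzero polynomial, $c_q>0$. Hence $\sigma_\Psi^2>0$.

\subsection{Comparison with the constant of Naitzat and Adler}

Assume (iii), and let $G(h)=p_1(\nabla h)\,\E[(h+X)\det(\nabla^2h+\nabla^2X)]$, with Taylor terms $G_q$. The $q$th chaos component of $p_\varepsilon(\nabla X)X\det\nabla^2X$ tends to $\wick{G_q}$ as $\varepsilon\to0$. The constant of \citet{NA} is
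\[
\sum_{q\ge1}u_q,\qquad u_q=\int_{\R^n}\E\big[\wick{G_q}(s)\ \wick{G_q}(0)\big]\,ds .
\]
(This is what their variance computation defines. Its final printed form has normalisation misprints, such as a repeated factor $\vec a!\,\vec b!$.)

Let $g,h$ be smooth, with compact supports inside $M$. Apply Lemma \ref{lem:rice}(b) to $f=X+h$ with increment $g$, take expectations, and let $\varepsilon\to0$. The term $V_f\cdot\pi z$ in $L_\varepsilon$ disappears, because $\nabla f$ is independent of $\nabla^2f$ and $\E[\nabla f\,p_\varepsilon(\nabla f)]=O(\varepsilon)$. Using Lemma \ref{lem:rice}(c) on the right side, we get
\[
\int[G(h+g)-G(h)]\,ds=\int_0^1\!\!\int g\,W(h+tg)\,ds\,dt .
\]
By translation this holds for all smooth compactly supported $g,h$. Compare the terms that are linear in $g$ and of degree $q$ in $h$, polarise, and take Fourier transforms. This yields
\[
(q+1)\,\widehat G_{q+1}(-\lambda_1-\dots-\lambda_q,\lambda_1,\dots,\lambda_q)=\widehat W_q(\lambda_1,\dots,\lambda_q).
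\]
For $B=G$, the left side of \eqref{wick} is a sum of products of derivatives of $\rho$, all bounded and integrable by (iii). Its integral over $s$ is therefore $(2\pi)^n$ times the corresponding convolution evaluated at the origin. With the last display, this gives $u_{q+1}=c_q/(q+1)$ for all $q\ge0$. By \eqref{sigma} the two constants agree, and the proof of Theorem \ref{thm:main} is complete.

\section{A counterexample in high dimensions}\label{sec:counter}

\begin{theorem}\label{thm:counter}
For every $n\ge24$ there is a tame field $X$ such that $m^{-n/2}(\Psi_M[X]-c_m)$ is not tight as $m\to\infty$, whatever the constants $c_m$. In particular \eqref{clt} fails.
\end{theorem}

The field has small components that are coherent along a face of codimension seven and decorrelate very quickly across it. Put $k=n-7$ and $r=1/(2k(k+1))$, and write $s=(s',s'')\in\R^k\times\R^7$. Let $m_1=2$ and
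\[
m_{l+1}=2^{m_l},\qquad R_l=m_l^{k/7},\qquad\delta_l=R_l^{-r},\qquad\eta_l=\delta_lR_l^{-2}.
\]
Choose smooth, non-negative, positive definite functions $\phi_1,\phi_2$, supported in $(-1,1)^k$ and $(-1,1)^7$ and equal to $1$ at the origin. Set
\begin{gather*}
\tau(x)=\tfrac1{k+1}\big(\cos x_1+\dots+\cos x_k+\cos(x_1+\dots+x_k)\big),\\
\rho_l(s)=\eta_l^2\,\tau(R_ls')\,\phi_1(s'/m_l)\,\phi_2(R_ls''),\qquad l\ge1 .
\end{gather*}
Let $Z_0,Z_1,\dots$ be independent centred stationary Gaussian fields. The field $Z_0$ has spectral density $(1+|\lambda|^2)^{-n/2-2-r}$, and $Z_l$ has covariance $\rho_l$ for $l\ge1$. We take $X=\sum_{l\ge0}Z_l$. Rescaling $X$ to unit variance only multiplies $\Psi_M[X]$ by a constant, so we omit this step.

\subsection{The field is tame}

Condition (i) is inherited from $Z_0$. The Mat\'ern covariance of $Z_0$ decays exponentially, together with its derivatives up to order four, and its fourth derivatives are $2r$-H\"older. The derivatives of $\rho_l$ up to order four are $O(\delta_l^2)$, and are supported in a set of volume $O(m_l^kR_l^{-7})=O(1)$. This gives (iii). Since $\sum_l\delta_l^2(1\wedge R_l|s|)\le C|s|^{2r}$, we also have $|\rho^{(4)}(s)-\rho^{(4)}(0)|\le C|s|^{2r}$, which gives (ii).

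For (iv) we use a local nondeterminism argument. It suffices to bound the third factorial moment in a cube of diameter $1$. By the Kac--Rice formula \citep[Theorem 6.3 and Proposition 6.5]{AW}, this moment is the integral over $(s_1,s_2,s_3)$ of
\begin{equation}\label{kr}
p_A(v,v,v)\,\E\Big[\prod_{i=1}^3|\det\nabla^2X(s_i)|\ \Big|\ A=(v,v,v)\Big],\qquad A=(\nabla X(s_i))_{i=1}^3 .
\end{equation}
Label the points so that $d_1=|s_2-s_1|\le d_2=|s_3-s_1|\le|s_3-s_2|$. Write $s_2-s_1=d_1e$ and $s_3-s_1=d_2(e\cos\beta+e'\sin\beta)$, with $e,e'$ orthonormal and $0\le\beta\le\pi$.

Under the conditioning, the difference quotient of $\nabla X$ between $s_i$ and $s_j$ vanishes. We may therefore subtract it from the column of $\nabla^2X(s_i)$ in the direction $s_j-s_i$. The new column has unconditional $L^2$ norm $O(|s_i-s_j|^r)$. Do this for $(i,j)=(1,2),(2,1),(3,1)$. By Lemma \ref{lem:gauss}(b) and (c), \eqref{kr} is at most
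\[
Cd_1^{2r}d_2^r\,p_A(0)\le Cd_1^{2r-n}d_2^r(\det\Sigma)^{-1/2},
\]
where $\Sigma$ is the covariance of $\nabla X(s_3)$ given the other two gradients.

Let $H$ be the $L^2$ Sobolev space of order $n/2+2+r$. For any linear combination $\ell$ of derivatives at points, the Cauchy--Schwarz inequality in frequency space gives $\Var\ell(X)\ge\Var\ell(Z_0)\ge c\,\ell(g)^2/\|g\|_H^2$. Hence, if $\nabla g(s_1)=\nabla g(s_2)=0$, then
\[
x\cdot\Sigma x\ge c\,(x\cdot\nabla g(s_3))^2/\|g\|_H^2 .
\]
For a unit vector $x$, take $g$ to be $x\cdot(s-s_3)$, cut off smoothly within distance $d_2$ of $s_3$. Then $\|g\|_H\le Cd_2^{-1-r}$, so all eigenvalues of $\Sigma$ are at least $cd_2^{2+2r}$. For $x\perp e$, take $g$ to be $(x\cdot(s-s_1))(e'\cdot(s-s_1))$, cut off far from the cube. Then $x\cdot\nabla g(s_3)\ge d_2\sin\beta$, so $n-1$ eigenvalues are at least $c(d_2\sin\beta)^2$.

Using the first bound for the two smallest eigenvalues and the second for the others, we bound \eqref{kr} by $Cd_1^{2r-n}d_2^{-r-n}(\sin\beta)^{2-n}$. In polar coordinates, the integral of this is at most $C\int_0^1\int_0^{y}x^{2r-1}y^{-r-1}\,dx\,dy<\infty$. This proves (iv).

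\subsection{Proof of Theorem \ref{thm:counter}}

Take $m=m_l$, drop the index $l$, and write $X=Y+Z$ with $Z=Z_l$. From here on, $p_\varepsilon$, $L_\varepsilon$, $\nu^\varepsilon$, $I_T$ and $\|\cdot\|$ are defined using $Y$ in place of $X$. All constants are uniform in $l$, because the spectral density of $Y$ lies between those of $Z_0$ and $X$.

\medskip\noindent\emph{Step 1: averaging over $Y$.} For proper subspaces $T$ we have
\[
I_T(m)\le C+C\sum_{i<l}m_i^k+(2m)^n\sum_{i>l}\eta_i^2\le Cm ,
\]
while $I_{\R^n}(m)\le C$. Now put $U_a=L_\theta(Z+aY)$ and $\mu_a=\nu^\theta_{Z+aY}$. The covariance identity in Lemma \ref{lem:approx}, derived conditionally on $Z$, gives
\[
\E\Var(U_a\mid Z)=\int_0^{a^2}\E\|\mu_{\sqrt t}\|^2\,dt .
\]
The proof of Lemma \ref{lem:two} still applies, since adding the independent centred field $Z$ only increases the covariance of the vector $A$ used there. So this integral is at most $Cm^n$. By Lemma \ref{lem:rice}(b) and (c), the functions $z\mapsto\E L_\theta(z+aY)$ and $L_1$ have the same derivative. Hence $\E[U_a\mid Z]-L_1(Z)$ is a constant, and $\Var(U_a-L_1(Z))\le Cm^n$. Letting $a\uparrow1$, and applying Fatou's lemma to the difference of two independent copies, gives
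\[
\Var\big(\Psi_M[X]-L_1(Z)\big)\le Cm^n .
\]

\noindent\emph{Step 2: a shift.} Suppose that $m^{-n/2}(\Psi_M[X]-c_m)$ is tight. By Step 1, so is $m^{-n/2}(L_1(Z)-c_m')$ for suitable constants $c'_m$. Fix $K\ge1$ and put $h=K\rho_l/\eta$, which has Cameron--Martin norm $K$ for $Z$. The law of $Z+h$ then has a density with second moment $e^{K^2}$ with respect to that of $Z$. By the Cauchy--Schwarz inequality, $m^{-n/2}(L_1(Z+h)-c_m')$ is tight as well. Therefore $m^{-n/2}\Delta$ is tight, where
\[
\Delta=L_1(Z+h)-L_1(Z)=\int_0^1\!\!\int h\,d\nu^1_{Z+th}\,dt .
\]

\noindent\emph{Step 3: the size of $\Delta$.} At each point, and in every $L^p$ with $p<\infty$, we have
\[
|h|\le K\eta,\qquad\nabla(Z+th)=O(K/m),\qquad\nabla^2Z=O(\delta),\qquad\nabla^2h=O(K\delta).
\]
Let $J=(0,m)^k\times\{0\}$. Since $R\ge m$, every other face meets the support of $h$ in a set of measure $O(m^{k-1})$. The cone integrals in \eqref{dens} are bounded Lipschitz functions of the gradient, and $b=\int_{N_J}p_1\ge c$. Hence, with errors measured in $L^1$,
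\begin{align*}
\Delta&=b\int_0^1\!\!\int_Jh\det\nabla_J^2(Z+th)\,ds\,dt+O_K(\eta m^{k-1})\\
&=\frac b{k+1}\int_Jh\det\nabla^2_Jh\,ds+O(K^k\eta\delta^km^k)+O_K(\eta m^{k-1}),
\end{align*}
where only the terms marked $O_K$ have constants depending on $K$.

Write $y_0,\dots,y_k$ for the cosines in $\tau$. Then
\[
\tau\det\nabla^2\tau=\frac{(-1)^k}{(k+1)^{k+1}}\Big(\sum_iy_i\Big)\Big(\sum_i\prod_{j\ne i}y_j\Big).
\]
Under the uniform measure on the torus, any $k$ of the $y_i$ are independent and centred, while $y_0\cdots y_k$ has mean $2^{-k}$. So $\tau\det\nabla^2\tau$ has mean $\bar\tau=(-2k-2)^{-k}\ne0$. Averaging over the fast oscillation gives
\[
\int_Jh\det\nabla_J^2h\,ds=K^{k+1}\eta\delta^km^k\Big(\bar\tau\int_{[0,1]^k}\phi_1^{k+1}+o(1)\Big).
\]
Since $\delta^{k+1}=m^{-1/14}$, the error $O_K(\eta m^{k-1})$ is negligible. Fix $K$ so large that the term of order $K^{k+1}$ dominates the error of order $K^k$. By Markov's inequality, for all large $l$ and with probability at least $1/2$,
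\[
m^{-n/2}|\Delta|\ge c\,m^{-n/2}\eta\delta^km^k=c\,m^{(3k-50)/14}.
\]
As $k\ge17$, the right side tends to infinity. This contradicts Step 2.\qed

\end{document}
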